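\documentclass[aip,jmp,reprint,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pc}{p_{\rm c}}

\begin{document}

\title{An elementary proof that the cycle erasure and percolation
  thresholds coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let finite graphs $\cG_t$ with $n_t$ edges have a common infinite
  quasi-transitive cover $\cH$, and let $d_t$ be the length of the
  shortest cycle on $\cG_t$ with a lift that does not close.  Woolls
  and Pryadko proved that if $d_t/\ln n_t\to\infty$, then the
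  threshold $p_E^0$ for the appearance of an open cycle of this kind
  equals the edge percolation threshold $\pc(\cH)$.  Their proof
  combines a coupling of two growth processes with the sharpness
  theorem for percolation.  We give a short proof from first
  principles.  The coupling is replaced by a probability-preserving
  injection between clusters.  The sharpness theorem is replaced by an
  inequality for a product of two generating functions on a finite
  graph.  This is a form of an estimate of Vanneuville; we derive it
  by deleting one edge and using $(1-z)(1+z)\le1$.
\end{abstract}
\maketitle

\section{Introduction}

A quantum memory is useful only if it tolerates a constant rate of
errors.  For toric codes and their
relatives~\cite{Kitaev,Dennis-etal}, the tolerable rate of qubit loss
is determined by a percolation problem.  The qubits sit on the edges
of a finite graph, and encoded information is damaged when the lost
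edges contain a topologically non-trivial cycle.  On the square
lattice this leads to the erasure threshold $1/2$, the critical
probability of edge percolation~\cite{Stace-etal}.  Delfosse and
Z\'emor~\cite{Delfosse-Zemor} used the same link to bound critical
probabilities of hyperbolic tilings.  On tori of any dimension, the
appearance of giant cycles has been studied both in the
continuum~\cite{Bobrowski-Skraba} and on
lattices~\cite{Duncan-etal}.

The general statement is the main theorem of Woolls and
Pryadko~\cite{WP}.  It concerns finite graphs $\cG_t$ covered by an
infinite quasi-transitive graph $\cH$, with no symmetry required of
the graphs $\cG_t$ or of the covering maps.  If the length $d_t$ of
the shortest non-trivial cycle grows faster than the logarithm of the
number of edges $n_t$, then the cycle erasure threshold $p_E^0$ equals
$\pc(\cH)$.  They obtain the inequality $p_E^0\le\pc$ by growing
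coupled clusters on $\cG_t$ and $\cH$ until the coupling breaks down.
For the opposite inequality, they quote the theorem of Antunovi\'c and
Veseli\'c~\cite{AV} that the size of a subcritical cluster on $\cH$
has an exponential tail.

Most of the difficulty lies in the quoted theorem, known as sharpness
of the phase transition.  It originates in the work of
Menshikov~\cite{Menshikov} and of Aizenman and Barsky~\cite{AB},
combined with the volume estimates of
Refs.~\onlinecite{Kesten,AN}.  Duminil-Copin and Tassion~\cite{DCT}
found a short proof of exponential decay of the radius, and
Hutchcroft~\cite{Hutchcroft} a direct proof for the volume; both use
differential inequalities.  Closest to the present work is the proof
of Vanneuville~\cite{Vanneuville}.  He marks vertices at random with a
ghost field, conditions a cluster to avoid the marks, bounds pivotal
probabilities along an exploration, and concludes that the conditioned
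measure stochastically dominates percolation with a smaller parameter.

Our purpose is to prove the Woolls--Pryadko theorem in full, and
briefly, with no appeal to sharpness or to any lemma of
Ref.~\onlinecite{WP}.  There are two steps.  First, a vertex set of
$\cG_t$ that can be lifted together with all of its internal edges is
exactly as likely to be a cluster as its lift is.  Summing over such
sets gives all that we need to know about the covering map, on both
sides of $\pc$.  Second, on a finite graph and for suitable $s<1$ and
$p<q$, the set $\cK_A$ of vertices joined to $A$ by open paths
satisfies
\[
  \EE_q\bigl(s^{|\cK_A|}\bigr)\,\EE_p\bigl(s^{-|\cK_A|}\bigr)\le1 .
\]
Thus clusters that are usually small at $q$ have an exponential moment
at $p$.  The estimate itself is essentially Vanneuville's.  What
appears to be new is that, in this product form, it follows from
itself for a graph with one edge fewer.  Consequently no ghost field,
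exploration process, conditioned measure, or domination criterion is
needed.

Section~\ref{sec:defs} fixes the notation.  The three lemmas and the
two threshold theorems are stated and discussed in
Sec.~\ref{sec:results}, and Sec.~\ref{sec:concl} contains concluding
remarks.  All proofs are in the Appendix.

\section{Definitions}
\label{sec:defs}

\subsection{Graphs, covers, and cycles}

All graphs are simple and locally finite.  For a set $A$ of vertices
of a graph $\cG$, we write $\cG[A]$ for the induced subgraph and
$\partial A$ for the set of edges with exactly one end in $A$.  The
set $A$ is called connected if $\cG[A]$ is connected.  A graph is
quasi-transitive if its automorphism group has finitely many vertex
orbits.

Throughout, $\cH$ is an infinite connected graph.  A covering map
$f:\cH\to\cG$ is a surjection of the vertex sets which, for each $x$,
takes the neighbors of $x$ bijectively to the neighbors of $f(x)$.
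Such a map preserves degrees, and each walk on $\cG$ from $f(x)$ has a
unique lift to a walk on $\cH$ from $x$.

We classify cycles as in Ref.~\onlinecite{WP}.  A simple cycle on
$\cG$ is \emph{trivial} when every lift of it is closed, and
\emph{non-trivial} otherwise.  A general cycle, that is, an edge set
with all degrees even, is trivial when it can be partitioned into
trivial simple cycles.  Since every cycle can be partitioned into
simple ones, an edge set contains a non-trivial cycle if and only if
it contains a non-trivial simple cycle.

The \emph{distance} $d$ is the least length of a non-trivial cycle.
The \emph{injectivity radius} $r$ is the largest integer such that $f$
is injective on every ball of radius $r$ in $\cH$.  They satisfy
\begin{equation}
  \label{eq:d-r}
  d>2r .
\end{equation}
Indeed, the two ends of a lift of a closed walk of length at most $2r$
have the same image and lie within distance $r$ of a middle vertex of
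the lift, so they coincide.

\subsection{Percolation and erasure thresholds}

Under $\PP_p$, edges are open independently with probability $p$; the
expectation is $\EE_p$.  A superscript indicates the graph when
necessary.  The cluster $\cK_v$ is the set of vertices joined to $v$
by open paths, including $v$ itself, and
$\cK_A\equiv\bigcup_{v\in A}\cK_v$.  For a vertex $o$ of $\cH$, put
$\theta_o(p)\equiv\PP_p^{\cH}(|\cK_o|=\infty)$.  The percolation
threshold $\pc=\pc(\cH)\in[0,1]$ is defined by $\theta_o(p)=0$ for
$p<\pc$ and $\theta_o(p)>0$ for $p>\pc$.  It does not depend on $o$
because $\cH$ is connected.

Now let $f_t:\cH\to\cG_t$, $t\in\mathbb{N}$, be covering maps onto
finite graphs.  We denote by $\cV_t$, $n_t$, $d_t$, and $r_t$ the
vertex set of $\cG_t$, its number of edges, the distance, and the
injectivity radius.  Let ${\bf P}_E(t,p)$ be the $\PP_p$-probability
that $\cG_t$ has an open non-trivial cycle.  The \emph{cycle erasure
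  threshold} is
\begin{equation}
  \label{eq:pE0}
  p_E^0\equiv\sup\Bigl\{p\in[0,1]:
  \lim_{t\to\infty}{\bf P}_E(t,p)=0\Bigr\}.
\end{equation}

\section{The cycle erasure transition}
\label{sec:results}

\subsection{Clusters on a graph and on its cover}

In this subsection, fix a covering map $f:\cH\to\cG$ onto a finite
graph, a vertex $o$ of $\cH$, and its image $v=f(o)$.  Adapting a term
from Ref.~\onlinecite{WP}, call a connected set $A\ni v$ \emph{flat}
if there is a map $\sigma$ from $A$ to the vertices of $\cH$ which
takes adjacent vertices to adjacent vertices and satisfies
\begin{equation}
  \label{eq:flat}
  \sigma(v)=o,\qquad f(\sigma(u))=u\quad\text{for all }u\in A .
\end{equation}
Such a map takes every walk in $\cG[A]$ from $v$ to its lift from $o$.
In particular, it is unique, and we may write $A'\equiv\sigma(A)$.

A failure of flatness is always witnessed by a single edge:
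\begin{restatable}{lemma}{LemTree}
  \label{th:tree}
  Let $A\ni v$ be connected and not flat, and let $T$ be any spanning
  tree of $\cG[A]$.  Then some edge of $\cG[A]$ forms a non-trivial
  simple cycle with a path in $T$.  In particular, $|A|\ge d$.
\end{restatable}

Flat clusters, on the other hand, can be counted on the cover:
\begin{restatable}{lemma}{LemCount}
  \label{th:count}
  For every $p\in[0,1]$,
  \begin{align}
    \PP_p^{\cG}(\cK_v\text{ is flat})&\le1-\theta_o(p),
    \label{eq:count-flat}\\
    \PP_p^{\cG}(|\cK_v|=k)&=\PP_p^{\cH}(|\cK_o|=k),\quad k<d .
    \label{eq:count-small}
  \end{align}
\end{restatable}
The usual way to compare a graph with its cover is to lift an
exploration of the cluster, as in Refs.~\onlinecite{BS,WP}.  Here both
relations come from the single observation that the events $\cK_v=A$
and $\cK_o=A'$ have equal probabilities.

\subsection{Exponential moment of the cluster size}

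The next lemma does the work of the sharpness theorem.  It involves
neither a cover nor any symmetry.
\begin{restatable}{lemma}{LemProduct}
  \label{th:product}
  Let $0<p<q\le1$ and $0<s<1$.  Let $\cF$ be a finite graph on which
  \begin{equation}
    \label{eq:hyp}
    \EE_q\bigl(s^{|\cK_y|}\bigr)\ge p/q
    \quad\text{for every vertex }y .
  \end{equation}
  Then, for every set $A$ of vertices of $\cF$,
  \begin{equation}
    \label{eq:product}
    \EE_q\bigl(s^{|\cK_A|}\bigr)\,
    \EE_p\bigl(s^{-|\cK_A|}\bigr)\le1 .
  \end{equation}
\end{restatable}
With $A=\{v\}$, the second factor is at most $q/p$.  Markov's
inequality then gives, for every $v$ and $m$,
\begin{equation}
  \label{eq:tail}
  \PP_p(|\cK_v|\ge m)\le(q/p)\,s^{m}.
\end{equation}

Let us spell out the relation to Ref.~\onlinecite{Vanneuville}.  With
$s=e^{-h}$, equality in Eq.~(\ref{eq:hyp}) is the relation between the
two parameters in Theorem~2 of that paper.  For the center of a ball
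in a transitive graph, Eq.~(\ref{eq:product}) can be obtained by
applying the stochastic domination proved there to the increasing
function $s^{-|\cK_v|}$.  Also, Eq.~(\ref{eq:ratio}) below is the
counterpart of Vanneuville's bound on pivotal probabilities.  The
saving in our proof is that it keeps track of two numbers instead of
comparing two measures.

\subsection{Location of the threshold}

Both theorems below are due to Woolls and Pryadko~\cite{WP}.  The
upper bound uses only Lemmas \ref{th:tree} and \ref{th:count}:
\begin{restatable}{theorem}{ThUpper}
  \label{th:upper}
  Every sequence of finite graphs $\cG_t$ covered by an infinite
  connected graph $\cH$ satisfies $p_E^0\le\pc(\cH)$.
\end{restatable}
Applying Lemma \ref{th:product} directly to the finite graphs $\cG_t$
gives the main result:
\begin{restatable}{theorem}{ThMain}
  \label{th:main}
  Let finite graphs $\cG_t$ be covered by an infinite connected
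  quasi-transitive graph $\cH$.  If $d_t/\ln n_t\to\infty$, and in
  particular if $r_t/\ln n_t\to\infty$, then $p_E^0=\pc(\cH)$.
\end{restatable}

One point about the definitions deserves a comment, although it plays
no part in the proofs.  Ref.~\onlinecite{WP} defines trivial cycles by
lifting, as we do, and also treats them as a subspace of the binary
cycle space.  In general, however, a sum of trivial cycles need not be
trivial, and one might wish to count only the cycles outside their
binary span.  This can only decrease ${\bf P}_E$, so the bound
$p_E^0\ge\pc$ in Theorem \ref{th:main} is unaffected.  For a planar
lattice wrapped on a two-dimensional torus, ${\bf P}_E$ does not
change at all, since a non-contractible simple cycle has coprime
winding numbers.  But for general covers the lifting definition has to
be kept, because with the binary span the two theorems would be false:
\begin{restatable}{example}{ExSpan}
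  \label{ex:span}
  Let $\cH$ be the Cartesian product of four triangular lattices, so
  that $\pc(\cH)<1$.  It covers finite graphs $\cG_t$, $t\ge2$, with
  $d_t\ge t$ and $n_t=O(t^8)$, on which trivial cycles span the whole
  binary cycle space.
\end{restatable}

\section{Conclusions}
\label{sec:concl}

The equality $p_E^0=\pc(\cH)$ follows from lifting a spanning tree,
counting flat clusters, and one induction on edges.
Quasi-transitivity enters only once, to choose the same constants for
all vertices in Eq.~(\ref{eq:choice}).  The growth rate of $d_t$
matters only in the final union bound.

The sharpness theorem quoted in Ref.~\onlinecite{WP} is now a
by-product.  Indeed, Eq.~(\ref{eq:choice}) implies Eq.~(\ref{eq:hyp})
on every finite subgraph of $\cH$.  Taking the ball of radius $m$
around $v$, we see that Eq.~(\ref{eq:tail}) holds on $\cH$ itself.

Above $\pc$, our bound (\ref{eq:sprinkle}) on ${\bf P}_E$ is
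numerically weaker than the bound $p\,\theta_o(p)$ that appears in the
original proof; this has no effect on the threshold.  We have not
addressed the other results of Ref.~\onlinecite{WP}, or the question
raised there of whether logarithmic growth of $d_t$ forces
$p_E^0<\pc$.

\appendix
\section*{Appendix: The proofs}

\subsection{Proof of Lemma \ref{th:tree}}
\LemTree*
\begin{proof}
  For $u\in A$, lift the path in $T$ from $v$ to $u$, starting at $o$,
  and let $\sigma(u)$ be its endpoint.  This map satisfies
  Eq.~(\ref{eq:flat}) and takes edges of $T$ to edges.  As $A$ is not
  flat, $\cG[A]$ has an edge $\{x,y\}\notin T$ such that $\sigma(x)$
  and $\sigma(y)$ are not adjacent.  Consider the simple cycle that
  follows $T$ from $x$ to $y$ and returns along this edge.  Its lift
  from $\sigma(x)$ is at $\sigma(y)$ before the last step, and
  therefore cannot close.  So the cycle is non-trivial.  It has at
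  least $d$ vertices, all in $A$.
\end{proof}

\subsection{Proof of Lemma \ref{th:count}}
\LemCount*
\begin{proof}
  Let $A$ be flat.  Both $\sigma$ and $f$ preserve adjacency, so they
  are mutually inverse isomorphisms between $\cG[A]$ and $\cH[A']$.
  Since $f$ preserves degrees, also $|\partial A|=|\partial A'|$.  The
  event $\cK_v=A$ says that the open edges of $\cG[A]$ connect $A$ and
  that all edges of $\partial A$ are closed.  Hence
  \begin{equation}
    \label{eq:same}
    \PP_p^{\cG}(\cK_v=A)=\PP_p^{\cH}(\cK_o=A').
  \end{equation}
  The sets $A'$ are finite, and they are distinct because $A=f(A')$.
  Summing over all flat $A$ gives Eq.~(\ref{eq:count-flat}).

  Let $k<d$.  Every connected $A\ni v$ of size at most $k$ is flat by
  Lemma \ref{th:tree}.  Conversely, let $B\ni o$ be a connected set of
  size $k$ in $\cH$.  Then $A=f(B)$ is connected and of size at most
  $k$, hence flat.  A path in $B$ from $o$ to $x$ is the lift of its
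  own image, so $\sigma(f(x))=x$, and thus $B=A'$.  Therefore
  $A\mapsto A'$ is a bijection between the connected sets of size $k$
  containing $v$ and those containing $o$.  Summing
  Eq.~(\ref{eq:same}) over them gives Eq.~(\ref{eq:count-small}).
\end{proof}

\subsection{Proof of Lemma \ref{th:product}}
\LemProduct*
\begin{proof}
  Clusters can only shrink on passing to a subgraph, so every subgraph
  of $\cF$ satisfies Eq.~(\ref{eq:hyp}).  We use induction on the
  number of edges, for all $A$ at once.  If $\partial A$ is empty,
  then $\cK_A=A$ and the product equals $1$.  Otherwise, take an edge
  $e=\{x,y\}$ with $x\in A$, $y\notin A$, and put
  \[
    a=\EE_q^{\cF-e}\bigl(s^{|\cK_A|}\bigr),\qquad
    b=\EE_q^{\cF-e}\bigl(s^{|\cK_{A\cup\{y\}}|}\bigr).
  \]
  We have
  \begin{equation}
    \label{eq:ratio}
    (p/q)\,a\le b\le a .
  \end{equation}
  The upper bound is clear.  For the lower bound, work on $\cF-e$ and
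  condition on $\cK_A=S$, an event that depends only on edges meeting
  $S$.  If $y\in S$, adding $y$ to $A$ changes nothing.  If
  $y\notin S$, it adds the cluster of $y$ in independent percolation
  on the complement of $S$, and this contributes a factor of at least
  $p/q$ by Eq.~(\ref{eq:hyp}).

  The set $\cK_A$ on $\cF$ equals the set $\cK_A$ on $\cF-e$ when $e$
  is closed, and the set $\cK_{A\cup\{y\}}$ on $\cF-e$ when $e$ is
  open.  With $z\equiv q(a-b)/a$, this gives
  \[
    \EE_q^{\cF}\bigl(s^{|\cK_A|}\bigr)=(1-q)a+qb=a(1-z).
  \]
  In the same way, by the induction hypothesis for $A$ and
  $A\cup\{y\}$ on $\cF-e$, and then by Eq.~(\ref{eq:ratio}),
  \begin{align*}
    \EE_p^{\cF}\bigl(s^{-|\cK_A|}\bigr)
    &\le\frac{1-p}{a}+\frac{p}{b}\\
    &=\frac1a\Bigl(1+\frac{p(a-b)}{b}\Bigr)\le\frac{1+z}{a}.
  \end{align*}
  The product is at most $(1-z)(1+z)\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}
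\ThUpper*
\begin{proof}
  We may assume $\pc<1$.  Take $\pc<q<p\le1$, fix a vertex $o$ of
  $\cH$, and let $v=f_t(o)$.  Generate percolation on $\cG_t$ by the
  standard sprinkling construction: first open each edge with
  probability $q$, then open each remaining edge independently with
  probability $(p-q)/(1-q)\ge p-q$.  The result has law $\PP_p$.

  By Eq.~(\ref{eq:count-flat}), with probability at least
  $\theta_o(q)$ the cluster of $v$ after the first round is not flat.
  In that case apply Lemma \ref{th:tree} to an open spanning tree of
  this cluster.  It provides a non-trivial cycle in which at most one
  edge is still closed, and the second round opens such an edge with
  probability at least $p-q$.  Hence, for every $t$,
  \begin{equation}
    \label{eq:sprinkle}
    {\bf P}_E(t,p)\ge(p-q)\,\theta_o(q)>0 .
  \end{equation}
  Thus ${\bf P}_E(t,p)$ does not tend to zero for any $p>\pc$.
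\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
\ThMain*
\begin{proof}
  By Eq.~(\ref{eq:d-r}), the assumption on $r_t$ implies the one on
  $d_t$.  By Theorem \ref{th:upper}, it suffices to show that
  ${\bf P}_E(t,p)\to0$ for $0<p<\pc$.

  Fix $q\in(p,\pc)$.  Under $\PP_q^{\cH}$, each $|\cK_o|$ is almost
  surely finite, and by quasi-transitivity these variables have only
  finitely many different distributions.  As $p/q<1$, we can choose
  $L$ large, and then $s<1$ close to $1$, so that
  \begin{equation}
    \label{eq:choice}
    \sum_{k=1}^{L}s^k\,\PP_q^{\cH}(|\cK_o|=k)\ge p/q
    \quad\text{for every }o .
  \end{equation}
  For large $t$ we have $d_t>L$.  Every vertex of $\cG_t$ is the image
  of some $o$, so Eq.~(\ref{eq:count-small}) shows that $\cG_t$ then
  satisfies Eq.~(\ref{eq:hyp}).  An open non-trivial simple cycle lies
  in a cluster with at least $d_t$ vertices.  Therefore, by
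  Eq.~(\ref{eq:tail}) and $|\cV_t|\le2n_t$,
  \[
    {\bf P}_E(t,p)\le\sum_{v\in\cV_t}\PP_p(|\cK_v|\ge d_t)
    \le\frac{2q}{p}\,n_t\,s^{d_t}.
  \]
  This tends to zero because $d_t/\ln n_t\to\infty$.
\end{proof}

\subsection{Verification of Example \ref{ex:span}}
\ExSpan*
\begin{proof}
  We use a flat manifold with holonomy $\mathbb{F}_3^2$ and zero first
  Betti number, of the kind studied by Hiller and
  Sah~\cite{Hiller-Sah}.  Let $\zeta=e^{2\pi i/3}$ and
  $X=\mathbb{C}/\mathbb{Z}[\zeta]$.  The point $\tau=(1-\zeta)/3$ of
  $X$ has order three and is fixed by multiplication by $\zeta$.  For
  each of the four lines through the origin in $\mathbb{F}_3^2$,
  choose a linear form $\alpha_j$ with this line as its kernel, and a
  linear form $\beta_j$ that is non-zero on it.  Let
  $g\in\mathbb{F}_3^2$ act on $X^4$ by
  \[
    z_j\mapsto\zeta^{\alpha_j(g)}z_j+\beta_j(g)\tau,
    \qquad j=1,\ldots,4 .
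  \]
  Every $g\ne0$ translates one coordinate by $\pm\tau$, so the action
  is free.  Let $M$ be the quotient.  For a free action of a group of
  odd order, the cohomology of the quotient over $\mathbb{F}_2$ is the
  invariant part of the cohomology of the cover (Proposition 3G.1 in
  Ref.~\onlinecite{Hatcher}).  Rotation by $\zeta$ fixes no non-zero
  class in $H^1(X;\mathbb{F}_2)$, whence $H^1(M;\mathbb{F}_2)=0$ and
  $H_1(M;\mathbb{F}_2)=0$.

  Realize $\cH$ on the vertex set
  $\bigl((3t)^{-1}\mathbb{Z}[\zeta]\bigr)^4\subset\mathbb{C}^4$, and
  let $\cG_t$ be its image in $M$.  Deck transformations of
  $\mathbb{C}^4\to M$ preserve $\cH$, and all but the identity move
  every point by at least $|\tau|=1/\sqrt3$.  For $t\ge2$ we thus get
  a covering map onto a simple graph, with $d_t\ge\sqrt3\,t$ and
  $n_t=O(t^8)$.  This graph is the $1$-skeleton of a decomposition of
  $M$ into products of simplices.  The boundaries of the $2$-cells are
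  trivial cycles, and they span the binary cycle space because
  $H_1(M;\mathbb{F}_2)=0$.
\end{proof}

\end{document}
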